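\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Isotopy of the Bing sling and truncated Alexander modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rolfsen asked in 1974 whether the Bing sling is isotopic to a PL knot.
We show that no Bing sling can be taken to a PL knot by an isotopy in
which, near each moment, some subarc moves along a path of finite length.
The subarc may be arbitrarily short, the rest of the knot may move in any
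way, and the intermediate knots may be arbitrarily wild. We also show,
without any regularity assumption, that a Bing sling never acquires a
rectifiable subarc under an isotopy which avoids a fixed PL knot linking it
once. The question for unrestricted isotopies is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\it knot} is a topological embedding $f:S^{1}\to S^{3}$,
or its image, and it may be wild. We give $S^{3}$ the PL structure and the
metric of the boundary of a $4$-simplex. An {\it isotopy} is a homotopy
$f_{\tau}$ $(0\le\tau\le 1)$ through embeddings, and we write
$K_{\tau}=f_{\tau}(S^{1})$. It need not be ambient. For an arc
$J\subset S^{1}$, the {\it length of $f_{\tau}$ on $J$} is the supremum of
\[
\sum_{i=1}^{k}\ \max_{x\in J}\ {\rm dist}
\bigl(f_{\tau_{i-1}}(x),f_{\tau_{i}}(x)\bigr)
\]
over all subdivisions $\tau_{0}<\cdots<\tau_{k}$ of the time interval. This
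measures the motion of the arc and says nothing about its shape. We call an
isotopy {\it partly rectifiable} if its time interval can be divided into
finitely many subintervals, on each of which
$g_{\tau}\circ f_{\tau}\circ\varphi_{\tau}$ has finite length on some arc,
for some continuous families of homeomorphisms $g_{\tau}$ of $S^{3}$ and
$\varphi_{\tau}$ of $S^{1}$.

Every PL knot is isotopic to the unknot. Rolfsen \cite{rolfsen74} asked
whether the same holds for wild knots, and proposed as a possible
counterexample the {\it Bing sling} \cite{bing56}, a knot which pierces no
disk. It is the intersection of nested solid tori, each of which runs
around the preceding one as a closed chain of stitches. The construction
depends on the numbers of stitches and on other choices. We allow all of
them (Section 5).

Several results explain why the question is delicate. Gillman
\cite{gillman64} found a knot which pierces no disk but is isotopic to the
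unknot, and Brin \cite{brin83} found one which is even locally equivalent
to the Bing sling at every point. By a theorem of Giffen, every knot
cobounds a possibly wild annulus with the unknot in $S^{3}\times[0,1]$; see
\cite{melikhov24}. The closest work to ours is that of Melikhov
\cite{melikhov24}. He proved that the Bing sling is not isotopic to a PL
knot by an isotopy which extends to an isotopy, or just to a link homotopy,
of a $2$-component link with linking number one, and he allowed certain
replacements of the second component as well. He also excluded isotopies
through intersections of nested solid tori and, more generally, through
knots whose knot modules are torsion. However, the standard way of untying
a wild knot, which shrinks it to a point, need not meet these conditions
(Example \ref{ex_isotopies}).

We exclude all partly rectifiable isotopies, and these include the
shrinking construction. No second component is required, and nothing is
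assumed about the intermediate knots. We also treat arbitrary isotopies in
the complement of a fixed linking curve. For these we rule out as the end
point not only the PL knots, as in \cite{melikhov24}, but every knot which
has a single rectifiable subarc. Our hypotheses and Melikhov's are of
different kinds, and we do not claim to recover all of his results. Nor do
we decide Rolfsen's question about the Bing sling in full. Theorem
\ref{main} says how irregular an isotopy to a PL knot would have to be.

The proofs use homology with coefficients in $\Q[t]/(t-1)^{N}$. The
principle that such nilpotent information survives a wild isotopy goes back
to Milnor \cite{milnor57} and Stallings \cite{stallings65}, and expansions
in powers of $t-1$ also underlie \cite{melikhov24}. Ranks of Alexander
modules were used to measure wildness by McPherson \cite{mcpherson69}. We
apply these ideas to bounded pieces of a cover which unwinds the knot
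lengthwise, and we ask for bounds which are uniform in $N$.

\section{Definition of the invariant}

We set $\Lambda=\Q[t,t^{-1}]$, $h=t-1$ and $R_{N}=\Lambda/(h^{N})$ for
$N\ge 1$. The {\it rank} of an $R_{N}$-module is the least number of its
generators, possibly $\infty$, and the rank of a homomorphism is the rank
of its image. Since $\Lambda$ is a principal ideal domain, the rank does
not increase on passing to a submodule or a quotient. It is subadditive in
extensions.

A {\it frame} for a knot $K$ is a pair $(U,\theta)$, where $U$ is a
neighborhood of $K$ which is either open or a compact PL $3$-submanifold,
and $\theta:U\to\R/\Z$ is a continuous map of degree $\pm1$ on $K$. Frames
exist because the circle is an absolute neighborhood retract. Let $\wt U$
be the infinite cyclic cover induced by $\theta$, let $\rho:\wt U\to\R$ be
the lift of $\theta$, and denote preimages in $\wt U$ by a tilde. Then
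$\wt K$ is a properly embedded line. Any $\Lambda$-module defines a local
coefficient system on $S^{3}-K$, in which a loop $\gamma$ acts by
$t^{\lk(\gamma,K)}$. We pull it back to $\wt U-\wt K$. Thus $\theta$ counts
the turns along the knot and $t$ counts the turns around it.

We say that $K$ is {\it narrow} if for any compact set $C\subset\wt U$
there is a compact set $C'$ with $C\subset C'\subset\wt U$ such that the
rank of
\[
H_{1}(C-\wt K;R_{N})\longrightarrow H_{1}(C'-\wt K;R_{N})
\]
has a finite bound independent of $N$. This property does not depend on the
frame (Lemma \ref{frames}).

\begin{Theorem}\label{inv}
\begin{enumerate}
\item A knot which contains a rectifiable subarc is narrow. In particular,
every PL knot is narrow.
\item If $f_{\tau}$ is a partly rectifiable isotopy, then $K_{0}$ is narrow
if and only if $K_{1}$ is narrow.
\end{enumerate}
\end{Theorem}

We prove Theorem \ref{inv} in Section 3.

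\begin{Example}\label{ex_isotopies}
Ambient isotopies, isotopies which keep some subarc fixed, and isotopies
which are uniformly Lipschitz in time are partly rectifiable. So is the
usual isotopy which unties a knot piercing a PL disk
\cite[Section 2]{melikhov24}. There one cuts $S^{3}$ along the disk and
shrinks the resulting arc by homotheties of the ball. After a
reparametrization, a subarc moves by homotheties during the first half of
the time, and a straight subarc stays fixed during the second half. This
applies to Fox's remarkable curve, whose knot module is not torsion. It
also applies to Zastrow's isotopy, which consists of two such shrinkings
and extends to no link homotopy with linking number one. See
\cite{melikhov24} for both examples.
\end{Example}

A {\it pattern} is a PL knot $P$ in the interior of a solid torus $V$ which
generates $H_{1}(V;\Z)$. In the universal cover $\wt V$, the group
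$H_{1}(\wt V-\wt P;\Z)$ is infinite cyclic and is generated by a meridian
of $V$. Let this generator act by $t$. We call $P$ {\it essential} if
\[
H_{1}(\wt V-\wt P;\Q(t))\neq 0.
\]

\begin{Theorem}\label{tori}
Let a knot $K$ be the intersection of PL solid tori
$V_{0}\supset V_{1}\supset\cdots$, where $V_{i+1}\subset\Int V_{i}$ is a
regular neighborhood of a pattern $P_{i}$ in $V_{i}$. Suppose that
infinitely many $P_{i}$ are essential. Let $Q$ be a PL knot in $S^{3}-K$
with $\lk(Q,K)=\pm1$. Then no knot which is isotopic to $K$ in $S^{3}-Q$ is
narrow.
\end{Theorem}

The isotopy in Theorem \ref{tori} is arbitrary. We prove the theorem in
Section 4. In Section 5 we show that it applies to every Bing sling, and we
obtain our main result.

\begin{Theorem}\label{main}
Let $f_{\tau}$ be an isotopy such that $K_{0}$ is a Bing sling.
\begin{enumerate}
\item If $f_{\tau}$ is partly rectifiable, then $K_{1}$ contains no
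rectifiable subarc. In particular, $K_{1}$ is not a PL knot.
\item The same conclusion holds if all $K_{\tau}$ miss a fixed PL knot $Q$
with $\lk(Q,K_{0})=\pm1$.
\item If $K_{1}$ is a PL knot, then there is a moment $\tau_{*}>0$ with the
following two properties. The union of the $K_{\tau}$ for
$\tau\le\tau_{*}$ meets every PL knot which links $K_{0}$ once. On every
closed interval which is a neighborhood of $\tau_{*}$ in $[0,1]$, every
isotopy of the form $g_{\tau}\circ f_{\tau}\circ\varphi_{\tau}$ has
infinite length on every arc.
\end{enumerate}
\end{Theorem}

\section{Proof of Theorem \ref{inv}}

We use the following form of duality. Let $O$ be an oriented $n$-manifold
and $T\subset\Int O$ a closed subset of $O$ which is an oriented
$(n-2)$-manifold without boundary. Alexander and Poincar\'e duality
\cite[Chapter VIII]{dold} give isomorphisms
\begin{equation}\label{dual}
H_{q}(O,O-T;\Q)\cong H_{c}^{n-q}(T;\Q)\cong H_{q-2}(T;\Q),
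\end{equation}
which are natural for inclusions of open subsets of $O$. They do not
require $T$ to be locally flat.

\begin{Lemma}\label{betti}
For any subset $X$ of $\wt U-\wt K$, the rank of $H_{1}(X;R_{N})$ is at
most $\dim H_{1}(X;\Q)$.
\end{Lemma}

\begin{proof}
Let $C_{*}$ be the singular chain complex with coefficients in $R_{N}$. It
is free, and $C_{*}/hC_{*}$ is the complex with constant coefficients $\Q$.
Write $C_{1}/hC_{1}=B\oplus H\oplus B'$, where $B$ is the space of
boundaries and $B\oplus H$ is the space of cycles. Lift bases of the three
summands to $C_{1}$, using boundaries as the lifts for $B$. Since $h$ is
nilpotent, the lifts form a basis, so
$C_{1}=\hat B\oplus\hat H\oplus\hat B'$. The boundary operator is injective
on $\hat B'$, because it is so modulo $h$. Hence the module of $1$-cycles
modulo $\hat B$ embeds in $\hat H$, and $H_{1}(X;R_{N})$ is a quotient of
it.
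\end{proof}

\begin{Lemma}\label{frames}
Narrowness does not depend on the frame, and it is preserved by
homeomorphisms of $S^{3}$.
\end{Lemma}

\begin{proof}
Let $(U,\theta)$ be a frame and $M\subset U$ a compact PL manifold
neighborhood of $K$. For a compact polyhedron $C\subset\wt U$, set
$C_{M}=C\cap\wt M$. Since $K\subset\Int M$, excision identifies the
homology of $(C-\wt K,C_{M}-\wt K)$ with that of a pair of finite
complexes. Thus the kernel and the cokernel of
\[
H_{1}(C_{M}-\wt K;R_{N})\longrightarrow H_{1}(C-\wt K;R_{N})
\]
have ranks bounded independently of $N$. So, for compact polyhedra
$C\subset C'$, the rank in the definition of narrowness is bounded for
$(C,C')$ if and only if it is bounded for $(C_{M},C'_{M})$. The sets $C$
and $C_{M}$ are cofinal among the compact subsets of $\wt U$ and $\wt M$,
respectively. Hence $(U,\theta)$ and $(M,\theta|_{M})$ give the same
notion.

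If $(U',\theta')$ is another frame, then $\theta$ is homotopic to
$\pm\theta'$ on $K$, and hence on a sufficiently small $M$. The two covers
of this $M$ are isomorphic, which proves the first assertion. The second
follows by using open frames. A change of orientation replaces $t$ by
$t^{-1}$, and this is an automorphism of $R_{N}$.
\end{proof}

\begin{Lemma}\label{adapted}
For a knot $f$ and an arc $J\subset S^{1}$, there is a frame $(M,\theta)$
such that $M$ is compact, $\theta$ is PL, and $\theta=0$ on a neighborhood
of $A=f(S^{1}-\Int J)$.
\end{Lemma}

\begin{proof}
Take a map $K\to\R/\Z$ of degree one which vanishes near $A$. Extend it by
zero over a small polyhedral neighborhood $A'$ of $A$ in $S^{3}$, and then
over a compact PL manifold neighborhood $M$ of $K\cup A'$. Finally,
approximate it by a PL map relative to $A'$.
\end{proof}

Let $(M,\theta)$ be a frame with $M$ compact, so that $\rho$ is proper. For
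$I\subset\R$ and $0<a\le b$ we set
\[
X_{I}=\rho^{-1}(I)-\wt K,\qquad X_{a}=X_{(-a,a)},
\]
\[
r_{K}(a,b,N)={\rm rank}\bigl(H_{1}(X_{a};R_{N})\to H_{1}(X_{b};R_{N})\bigr).
\]
This number is non-decreasing in $a$ and non-increasing in $b$. The knot is
narrow if and only if for each $a$ there is $b$ with
$\sup_{N}r_{K}(a,b,N)<\infty$.

The next lemma is the main step. For an isotopy $f_{\tau}$ in $\Int M$, the
pair $(M,\theta)$ is a frame for every $K_{\tau}$ if it is one for $K_{0}$.
We lift the isotopy to $\tilde f_{\tau}:\R\to\wt M$.

\begin{Lemma}\label{key}
Let $\varepsilon\ge0$, and let $\ell:[0,1]\to\R$ be a continuous
non-increasing function with $\ell(0)=L$ and $\ell(1)=0$. Suppose that
\begin{equation}\label{speed}
|\rho\tilde f_{\tau}(x)-\rho\tilde f_{\sigma}(x)|
\le\ell(\sigma)-\ell(\tau)+\varepsilon
\end{equation}
for all $x$ and all $\sigma\le\tau$. Set $d=L+2N\varepsilon$. Then for
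$a>0$ and $b\ge a+d$ we have
\[
r_{K_{1}}(a,b+d,N)\le r_{K_{0}}(a+d,b,N),
\]
and the same holds with $K_{0}$ and $K_{1}$ interchanged.
\end{Lemma}

\begin{proof}
Extend $f_{\tau}$ and $\ell$ to all $\tau\in\R$ so that they are constant
for $\tau\le0$ and for $\tau\ge1$. The track
$T=\{(\tilde f_{\tau}(x),\tau)\}$ is a closed subset of $\wt M\times\R$
homeomorphic to $\R^{2}$. The track of $f_{\tau}$ closes up to a $2$-sphere
in the two-point compactification $S^{4}$ of $S^{3}\times\R$. The linking
number with this sphere defines a local system $R_{N}$ on
$\wt M\times\R-T$, which restricts to the systems for $K_{0}$ and $K_{1}$
on the slices $\tau<0$ and $\tau>1$. For a subset $S$ of $\wt M\times\R$ we
write $S^{-}=S\cap\{\tau<0\}$ and $S^{+}=S\cap\{\tau>1\}$.

Consider the open sets
\[
O(a)=\{(y,\tau)\ :\ |\rho(y)|<a+\ell(\tau)\},\qquad W(a)=O(a)-T.
\]
They widen as time runs backward. Move $\tau$ linearly to $\min(\tau,-1)$.
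If we keep $y$ fixed, this deformation shows that $O(a)^{-}\subset O(a)$ is
a homotopy equivalence. If instead we move along $T$ and keep $x$ fixed,
then by (\ref{speed}) the set $T\cap O(a)$ stays in $O(a+\varepsilon)$.
Hence the inclusion
\[
\bigl(T\cap O(a),T\cap O(a)^{-}\bigr)\subset
\bigl(T\cap O(a+\varepsilon),T\cap O(a+\varepsilon)^{-}\bigr)
\]
is zero on homology. By (\ref{dual}), increasing $a$ by $\varepsilon$
induces the zero map on both the kernel and the cokernel of
\[
H_{*}(O(a)^{-},W(a)^{-};\Q)\longrightarrow H_{*}(O(a),W(a);\Q).
\]
This homomorphism lies in a long exact sequence whose third term is
$H_{*}(O(a),W(a)\cup O(a)^{-};\Q)$. So increasing $a$ by $2\varepsilon$
induces the zero map on the third term. Since $H_{*}(O(a),O(a)^{-})=0$,
that term is naturally isomorphic to $H_{*-1}(W(a),W(a)^{-};\Q)$.

Now filter $R_{N}$ by the submodules $h^{i}R_{N}$. The successive quotients
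are the constant system $\Q$. Thus a class of the pair $(W(a),W(a)^{-})$
with coefficients in $h^{i}R_{N}$ comes from one with coefficients in
$h^{i+1}R_{N}$ after $a$ is increased by $2\varepsilon$. After $N$ steps we
see that
\[
H_{*}(W(a),W(a)^{-};R_{N})\longrightarrow
H_{*}(W(a+2N\varepsilon),W(a+2N\varepsilon)^{-};R_{N})
\]
is zero. Set $Z_{a}=(\rho^{-1}(-a,a)\times\R)-T$. Since
$Z_{a}\subset W(a)\subset Z_{a+L}$, the map
\begin{equation}\label{zero}
H_{*}(Z_{a},Z_{a}^{\pm};R_{N})\longrightarrow
H_{*}(Z_{a+d},Z_{a+d}^{\pm};R_{N})
\end{equation}
is zero for the minus sign. The reversed isotopy satisfies (\ref{speed})
with the function $L-\ell(1-\tau)$, so it is zero for the plus sign too.

The sets $Z_{a}^{-}$ and $Z_{a}^{+}$ are the products of an open half-line
with the sets $X_{a}$ for $K_{0}$ and $K_{1}$, respectively. We use
coefficients $R_{N}$. By (\ref{zero}) in degree one, the image of
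$H_{1}(Z_{a}^{+})$ in $H_{1}(Z_{a+d})$ lies in the image of
$H_{1}(Z_{a+d}^{-})$. Hence its image in $H_{1}(Z_{b})$ has rank at most
$r_{K_{0}}(a+d,b,N)$. By (\ref{zero}) in degree two, the kernel of
$H_{1}(Z_{b}^{+})\to H_{1}(Z_{b})$ maps to zero in $H_{1}(Z_{b+d}^{+})$. So
the image of $H_{1}(Z_{a}^{+})$ in $H_{1}(Z_{b+d}^{+})$ is a quotient of
its image in $H_{1}(Z_{b})$. This gives the inequality, and the other one
follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
(1) Suppose that $f(J)$ is rectifiable, and take the frame of Lemma
\ref{adapted}. Since $\theta$ is Lipschitz, $\theta\circ f$ has bounded
variation. By Banach's indicatrix theorem, almost every value of
$\theta\circ f$ is attained only finitely many times. Let $c\in\R$ be a
lift of such a value, and set $O=\rho^{-1}(c-k,c+k)$ for a positive integer
$k$. Then $O$ has the homotopy type of a finite complex, and $O\cap\wt K$
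consists of finitely many open arcs. By (\ref{dual}), $H_{1}(O-\wt K;\Q)$
is finite-dimensional. By Lemma \ref{betti}, the rank of
$H_{1}(O-\wt K;R_{N})$ is bounded independently of $N$. Any compact set $C$
lies in such an $O$, and we may take its closure as $C'$.

(2) By Lemma \ref{frames} we may assume that $f_{\tau}$ itself has finite
length on an arc $J$. It suffices to show that the narrowness of $K_{\tau}$
is locally constant in $\tau$. Fix $\tau_{0}$, and take the frame of Lemma
\ref{adapted} for $f_{\tau_{0}}$ and $J$. For $\tau$ near $\tau_{0}$, the
knot $K_{\tau}$ lies in $\Int M$ and $\theta\circ f_{\tau}$ vanishes
outside $J$. Restrict the isotopy to any closed interval of such times, and
rescale that interval to $[0,1]$.

If $x$ does not lie over $J$, then $\rho\tilde f_{\tau}(x)$ is independent
of $\tau$. Since $\theta$ is Lipschitz, it follows that the continuous path
$\tau\mapsto\rho\circ\tilde f_{\tau}$ has finite length in the supremum
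metric. Let $\ell(\tau)$ be its length on $[\tau,1]$. This function is
continuous, and (\ref{speed}) holds with $\varepsilon=0$. Therefore the
number $d$ in Lemma \ref{key} does not depend on $N$, and the lemma shows
that one end of the isotopy is narrow if and only if the other is.
\end{proof}

\section{Nested solid tori}

We prove Theorem \ref{tori} by comparing a lower bound for $r_{K}$ with an
upper bound which holds for narrow knots.

\begin{Proposition}\label{lower}
Let $K$ be as in Theorem \ref{tori}, and let $(M,\theta)$ be a frame for
$K$ with $M$ compact. There is $a_{0}\ge2$ with the following property. For
each $m$ there is $c>0$ such that $r_{K}(a_{0},b,N)\ge m$ whenever
$b\ge a_{0}$ and $N\ge cb$.
\end{Proposition}

\begin{proof}
After discarding finitely many tori we may assume that
$V_{0}\subset\Int M$. By the continuity of \v{C}ech cohomology, $K$
generates $H_{1}(V_{i};\Z)$ for every $i$. So $\wt V_{i}$ is the universal
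cover of $V_{i}$, and a meridian of $V_{i}$ links $K$ once. Hence each
annulus $\partial\wt V_{i}$ is acyclic with coefficients in $F=\Q(t)$. Set
$Y_{-1}=M-\Int V_{0}$ and $Y_{i}=V_{i}-\Int V_{i+1}$ for $i\ge0$. The
Mayer--Vietoris sequence gives
\begin{equation}\label{sum}
\begin{split}
H_{1}(\wt M-\wt K;F)&=\bigoplus_{i\ge-1}H_{1}(\wt Y_{i};F),\\
H_{1}(\wt V_{n}-\wt K;F)&=\bigoplus_{i\ge n}H_{1}(\wt Y_{i};F).
\end{split}
\end{equation}
The summands are invariant under the deck transformations, and infinitely
many of them are nonzero.

Identify $\wt V_{0}$ with $D^{2}\times\R$ so that the deck transformations
are the integer translations, and set $A_{k}=(D^{2}\times(k,k+3/2))-\wt K$.
Only consecutive $A_{k}$ meet. The set $A_{k}\cap A_{k+1}$ is connected,
since a closed $1$-dimensional set does not separate a connected
$3$-manifold, and it contains a meridian of $V_{0}$. Thus
$H_{0}(A_{k}\cap A_{k+1};F)=0$. By the Mayer--Vietoris sequence,
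$H_{1}(\wt V_{0}-\wt K;F)$ is spanned by the translates of the image of
$H_{1}(A_{0};F)$. This image therefore cannot lie in finitely many summands
of (\ref{sum}), so it is infinite-dimensional. We choose $a_{0}\ge2$ with
$A_{0}\subset X_{a_{0}}$.

Given $m$, take cycles $z_{1},\ldots,z_{m}$ in $A_{0}$ with coefficients in
$\Lambda$ which are linearly independent in $H_{1}(\wt M-\wt K;F)$. They
miss $\wt V_{n}$ for some $n$. By (\ref{sum}) they remain independent in
$H_{1}(\wt M-\wt K,\wt V_{n}-\wt K;F)$. Triangulate $E=M-\Int V_{n}$ and
lift the triangulation. Let $E_{b}\subset\wt E$ be the union of the closed
simplices which meet $\rho^{-1}[-b,b]$. Since
$X_{b}\subset E_{b}\cup(\wt V_{n}-\wt K)$, excision gives a homomorphism
\begin{equation}\label{collapse}
H_{1}(X_{b})\longrightarrow H_{1}(E_{b},E_{b}\cap\partial\wt V_{n})
\end{equation}
with coefficients in any $\Lambda$-module. We represent the images of the
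$z_{j}$ by fixed simplicial relative cycles in $E_{a_{0}}$, again denoted
by $z_{j}$. For every $b\ge a_{0}$, their classes on the right-hand side of
(\ref{collapse}) are independent over $F$.

Let $C_{*}$ be the simplicial chain complex of
$(E_{b},E_{b}\cap\partial\wt V_{n})$ over $\Lambda$. It has at most
$c_{1}b$ basis elements, with $c_{1}$ independent of $b$. The local system
is pulled back from the finite complex $E$. So we can choose the bases in
such a way that the exponents of $t$ in the boundary matrices and in the
$z_{j}$ are bounded independently of $b$. Take a maximal $F$-independent
set of columns of $\partial:C_{2}\to C_{1}$ and adjoin the columns
$z_{1},\ldots,z_{m}$. The resulting matrix has independent columns, so it
has a nonzero maximal minor $\delta\in\Lambda$. Cramer's rule gives
$\Lambda$-linear maps $\psi_{1},\ldots,\psi_{m}:C_{1}\to\Lambda$ which
vanish on $\partial C_{2}$ and satisfy
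\[
\psi_{i}(z_{i})=\delta,\qquad \psi_{i}(z_{j})=0\quad(i\neq j).
\]
The minor has size at most $c_{1}b$. Hence the difference between the
highest and the lowest exponent in $\delta$ is less than $cb$, for some $c$
independent of $b$. If $N\ge cb$, then $h^{N}$ does not divide $\delta$.
Reduce the $\psi_{i}$ modulo $h^{N}$ and compose them with
(\ref{collapse}). We obtain a homomorphism
$H_{1}(X_{b};R_{N})\to R_{N}^{m}$ which sends the span of the $z_{j}$ onto
$(\delta R_{N})^{m}$. This module has rank $m$.
\end{proof}

\begin{Proposition}\label{upper}
Let $M$ be the exterior of a PL knot $Q$, and let $\theta:M\to\R/\Z$
represent the linking number with $Q$. Let $K\subset\Int M$ be a narrow
knot with $\lk(K,Q)=\pm1$. Then there are constants $B$ and $D$ such that
$r_{K}(a,a+D,N)\le B$ for all $N$ and all integers $a\ge2$.
\end{Proposition}

\begin{proof}
The infinite cyclic cover $\wt M$ of a knot exterior has finite-dimensional
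rational homology \cite{milnor68}. By (\ref{dual}), so does
$X_{\R}=\wt M-\wt K$. By Lemma \ref{betti}, the rank of
$H_{1}(X_{\R};R_{N})$ is at most a constant $B_{1}$. Since $K$ is narrow,
there are $D$ and $B_{2}$ such that
\begin{equation}\label{slab}
H_{1}(X_{(k,k+1)};R_{N})\longrightarrow H_{1}(X_{(k-D,k+1+D)};R_{N})
\end{equation}
has rank at most $B_{2}$ for $k=0$ and all $N$. By translation this holds
for all integers $k$.

Cover $X_{\R}$ by $X_{a}$ and the set where $|\rho|>a-1$. By the
Mayer--Vietoris sequence, the kernel of
$H_{1}(X_{a};R_{N})\to H_{1}(X_{\R};R_{N})$ lies in the image of
\[
H_{1}(X_{(-a,-a+1)};R_{N})\oplus H_{1}(X_{(a-1,a)};R_{N}).
\]
By (\ref{slab}), the image of this kernel in $H_{1}(X_{a+D};R_{N})$ has
rank at most $2B_{2}$. So we may take $B=B_{1}+2B_{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tori}]
Suppose that $f_{\tau}$ is an isotopy in $S^{3}-Q$ from $K_{0}=K$ to a
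narrow knot $K_{1}$. Remove a thin regular neighborhood of $Q$ to obtain a
frame $(M,\theta)$ as in Proposition \ref{upper} whose interior contains
every $K_{\tau}$. Let $B$ and $D$ be the constants of that proposition for
$K_{1}$. Apply Proposition \ref{lower} to $K_{0}$ and an integer $m>B$, and
let $a_{0}$ and $c$ be the resulting constants.

Set $\varepsilon=1/(8c)$. By uniform continuity, (\ref{speed}) holds with
$\ell(\tau)=L(1-\tau)$ if $L$ is large enough. We fix such an $L$. For each
$N$ let $d=L+2N\varepsilon$, and let $a$ be the least integer with
$a\ge a_{0}+d$. Lemma \ref{key} and Proposition \ref{upper} give
\[
r_{K_{0}}(a_{0},a+D+d,N)\le r_{K_{1}}(a_{0}+d,a+D,N)
\le r_{K_{1}}(a,a+D,N)\le B.
\]
On the other hand,
\[
c(a+D+d)\le c(a_{0}+1+D+2L)+N/2,
\]
which is at most $N$ for large $N$. For such $N$, Proposition \ref{lower}
gives $r_{K_{0}}(a_{0},a+D+d,N)\ge m>B$. This is a contradiction.
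\end{proof}

\section{Application to the Bing sling}

Let $P$ be a pattern in $V$. Embed $V$ in $S^{3}$ as the exterior of an
unknot $Q$, and choose orientations so that $\lk(P,Q)=1$. We set
\[
\beta(P)=a_{3}(P\cup Q)-a_{2}(P),
\]
where $a_{k}$ is the coefficient of $z^{k}$ in the Conway polynomial
$\nabla$. This is the generalized Sato--Levine invariant of $P\cup Q$;
compare \cite{kirk-livingston97}. The following facts are standard, and we
include their short proofs.

\begin{Lemma}\label{beta}
\begin{enumerate}
\item If $\beta(P)\neq0$, then $P$ is essential.
\item Suppose that $P_{+}$ and $P_{-}$ differ by one crossing change, and
that smoothing the crossing gives curves $J_{1}$ and $J_{2}$ with winding
numbers $w_{1}$ and $w_{2}$ in $V$. Then
$\beta(P_{+})-\beta(P_{-})=w_{1}w_{2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\Delta(s,t)$ be the Alexander polynomial of $P\cup Q$, where $s$
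and $t$ correspond to the meridians of $Q$ and $P$. It is the order of the
$\Q(t)[s^{\pm1}]$-module $H_{1}(\wt V-\wt P;\Q(t))$. If this module is
zero, then $\Delta(s,t)$ is independent of $s$ up to a monomial factor. The
Torres formula \cite{torres53} says that
$\Delta(1,t)\doteq\Delta_{P}(t)$ when the linking number is one. Thus
$\Delta(t,t)\doteq\Delta_{P}(t)$. The one-variable Alexander polynomial of
the link is $(t-1)\Delta(t,t)$, so $\nabla_{P\cup Q}(z)=\pm z\nabla_{P}(z)$.
The sign is positive because $a_{1}(P\cup Q)=1$. Hence $\beta(P)=0$.

(2) We compute as in \cite[Lemma 3.1]{fleming-nikkuni09}, which treats
linking number zero. For a $3$-component link with pairwise linking numbers
$l_{12},l_{13},l_{23}$, we have
$a_{2}=l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23}$ \cite{hoste85}. So the skein
relation gives
\begin{align*}
a_{3}(P_{+}\cup Q)-a_{3}(P_{-}\cup Q)
&=(w_{1}+w_{2})\lk(J_{1},J_{2})+w_{1}w_{2},\\
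a_{2}(P_{+})-a_{2}(P_{-})&=\lk(J_{1},J_{2}).
\end{align*}
Since $w_{1}+w_{2}=1$, the assertion follows.
\end{proof}

The stitch in Bing's construction consists of three arcs in
$D^{2}\times[0,1]$. Two of them are hooks which are attached to opposite
ends and clasp each other, and the third runs from one end to the other.
Gluing the two ends gives a pattern. Changing one crossing of the clasp
turns this pattern into the core of the solid torus, and smoothing that
crossing gives curves with winding numbers $2$ and $-1$. We call any
pattern with a crossing having these two properties a {\it clasp pattern}.
Both signs of the clasp are allowed.

By a {\it Bing sling} we mean a knot which is the intersection of PL solid
tori $V_{0}\supset V_{1}\supset\cdots$ of the following kind. Each
$V_{i+1}\subset\Int V_{i}$ is a regular neighborhood of a knot $P_{i}$, and
the pair $(V_{i},P_{i})$ is homeomorphic to the $n_{i}$-fold cyclic cover
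of a solid torus with a clasp pattern. Thus $P_{i}$ is a closed chain of
$n_{i}$ stitches. We put no condition on the numbers $n_{i}\ge1$, on the
framings or on the knot type of $V_{0}$, except that the intersection must
be a simple closed curve.

\begin{proof}[Proof of Theorem \ref{main}]
The core has $\beta=0$. By Lemma \ref{beta}, a clasp pattern has
$\beta=\pm2$ and is essential. Passing to a finite cyclic cover does not
change the pair $(\wt V,\wt P)$, so every $P_{i}$ is essential. Thus
Theorem \ref{tori} applies to $K_{0}$. Taking the constant isotopy and a
meridian of $V_{0}$ as $Q$, we see in particular that $K_{0}$ is not
narrow.

Now (1) follows from Theorem \ref{inv}, and (2) follows from Theorem
\ref{tori} and Theorem \ref{inv} (1). For (3), let $\tau_{*}$ be the
infimum of the times at which $K_{\tau}$ is narrow. Such times exist
because $K_{1}$ is PL. Suppose that a PL knot $Q$ linking $K_{0}$ once
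misses $K_{\tau}$ for all $\tau\le\tau_{*}$. By compactness, it misses the
isotopy up to some time at which the knot is narrow. This contradicts
Theorem \ref{tori}. So the first property holds, and it implies that
$\tau_{*}>0$. Every neighborhood of $\tau_{*}$ therefore contains a time at
which the knot is narrow and a time at which it is not. By Theorem
\ref{inv} (2), the isotopy is not partly rectifiable between these two
times. This gives the second property.
\end{proof}

\begin{Remark}
An arbitrary isotopy is a finite concatenation of isotopies each of which
avoids a fixed linking curve. Theorem \ref{tori} cannot simply be iterated
along them. Its proof needs a bound which is uniform in $a$, whereas the
error caused by a change of frame in Lemma \ref{frames} may grow with $a$.
This is why our argument does not reach unrestricted isotopies, and we do
not claim that they preserve narrowness.
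\end{Remark}

\end{document}
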